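\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PO}{\mathfrak{PO}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[The optimal range of nondisplaceable tori]{$A_{n}$-type Milnor fibers and the optimal range of nondisplaceable Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of Lagrangian spheres in a closed symplectic 4-manifold is surrounded by a one-parameter family of Lagrangian tori, and Sun proved that the sufficiently small ones are nondisplaceable. We prove nondisplaceability in an explicit range, given by the size of the Milnor fiber and the areas of symplectic spheres, and we show by examples that this range is optimal. It is the whole family when the manifold is minimal and neither rational nor ruled. Inside the range the deformed Floer cohomology is nontrivial, with no rationality assumption. For every manifold which is neither rational nor ruled, it vanishes beyond the range.
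\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Lagrangian submanifold $L$ of $(X,\omega)$ is nondisplaceable when it meets $\phi(L)$ for every Hamiltonian diffeomorphism $\phi$ of $X$. In dimension four, Lagrangian spheres give rise to continuous families of nondisplaceable tori. This was shown by Albers-Frauenfelder \cite{AF} in $T^{*}S^{2}$, by Lekili-Maydanskiy \cite{LM} in $A_{n}$-type Milnor fibers, and by Fukaya-Oh-Ohta-Ono \cite{FOOO3} in $S^{2}\times S^{2}$. Sun \cite[Theorem 1.1]{S1} then treated an arbitrary closed 4-manifold containing a linear chain of Lagrangian spheres. He proved that the tori which are close enough to the chain are nondisplaceable, and that their bulk-deformed Floer cohomology is nontrivial if $\omega$ is rational \cite[Theorem 1.3]{S1}. The interval of parameters in these theorems is not specified. In this note we find the best possible interval.

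\subsection{Main results}
Put $N=n+1$. Let $M_{n}$ be the complete $A_{n}$-type Milnor fiber and $S=S_{1}\cup\dots\cup S_{n}$ its chain of Lagrangian spheres. As we recall in subsection 3.1, there is a symplectomorphism
\begin{equation}\label{cone}
M_{n}\setminus S\cong(\CC^{2}\setminus\{0\})/\ZZ_{N},\qquad \eta\cdot(z_{1},z_{2})=(\eta z_{1},\eta^{-1}z_{2}).
\end{equation}
We write $\ell_{i}=\pi\abs{z_{i}}^{2}$ and set
$$
M_{n}(a)=S\cup\{\ell_{1}+\ell_{2}<a\},\qquad L_{n,\lambda}=\{\ell_{1}=\ell_{2}=\lambda\},\quad 0<\lambda<a/2.
$$
Up to the normalization of $\lambda$, these are the tori of \cite{S1}. Any linear chain of $n$ Lagrangian spheres has a neighborhood $M_{n}(a)$, and $M_{1}(a)$ is a round disk cotangent bundle of $S^{2}$.

Two numbers govern an embedding $M_{n}(a)\subset X$. The first is $a/\kappa_{n}$, where
$$
\kappa_{1}=4,\qquad \kappa_{n}=n+1\quad\text{for } n\geq 2.
$$
The second does not involve $a$. It is
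\begin{equation}\label{tau}
\tau=\inf_{A}\frac{\omega(A)}{c_{1}(A)},
\end{equation}
where $A$ runs over the classes of embedded symplectic spheres in $X$ such that either $A^{2}\geq0$, or $A^{2}=-1$ and $A\cdot S_{i}\neq0$ for some $i$. If there is no such class then $\tau=+\infty$. Exceptional spheres orthogonal to the chain play no role, however small they are.

We call $L$ \emph{Floer nontrivial} if $HF(L;\fb,b)\neq0$ over the Novikov field for some bulk deformation $\fb$ of degree two and some weak bounding cochain $b$.

\begin{theorem}\label{main}
Let $X$ be a closed symplectic 4-manifold containing $M_{n}(a)$, and let $0<\lambda<a/2$. If
$$
\lambda\leq\max\{a/\kappa_{n},\ \tau\}
$$
then $L_{n,\lambda}$ is nondisplaceable in $X$. If the inequality is strict then $L_{n,\lambda}$ is Floer nontrivial.
\end{theorem}

The form $\omega$ need not be rational. For many manifolds no restriction on $\lambda$ is left. Throughout, rational and ruled manifolds are allowed to be nonminimal.

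\begin{corollary}\label{whole}
All the tori $L_{n,\lambda}\subset M_{n}(a)\subset X$, $0<\lambda<a/2$, are Floer nontrivial, and hence nondisplaceable, in each of the following cases.
\begin{enumerate}
\item $X$ is minimal and neither rational nor ruled.
\item $n=1$ and $X$ is not a rational surface.
\end{enumerate}
\end{corollary}

If instead $[\omega]=c\cdot c_{1}$ with $c>0$, then Theorem \ref{main} covers all $\lambda\leq c$, that is, the family up to and including its monotone member. The next theorem shows that neither bound in Theorem \ref{main} can be improved, for any $n$.

\begin{theorem}\label{sharp}
Let $n\geq1$ and $a/\kappa_{n}\leq c<a/2$. There is a closed symplectic 4-manifold $X_{c}\supset M_{n}(a)$ with $\tau=c$ in which $L_{n,\lambda}$ is nondisplaceable if and only if $\lambda\leq c$.

In particular, $L_{n,\lambda}$ is nondisplaceable in every closed symplectic 4-manifold containing $M_{n}(a)$ if and only if $\lambda\leq a/\kappa_{n}$.
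\end{theorem}

Outside the rational and ruled manifolds, $\tau$ is the exact threshold for Floer cohomology in each individual $X$.

\begin{theorem}\label{exact}
Let $X\supset M_{n}(a)$ be closed and neither rational nor ruled, and let $0<\lambda<a/2$. Then $L_{n,\lambda}$ is Floer nontrivial if $\lambda<\tau$, and it is not Floer nontrivial if $\lambda>\tau$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $n=1$ the manifold $X_{c}$ is $S^{2}\times S^{2}$, where the answer was already known from \cite{FOOO3} and the method of probes \cite{M3}. For $n\geq2$ we displace the tori by a version of symplectic folding \cite{LaM}. A related technique is that of extended probes \cite{ABM}.
\item The strategy of solving the critical point equations for the bulk parameter is that of \cite{FOOO3, S1}. What we add is the sharp control of the disks which leave the Milnor fiber. Area estimates for such disks on small tori appear in \cite{BHS}, and they are excluded in \cite{S2} for spheres of higher dimension in Calabi-Yau and negatively monotone manifolds. The idea of bringing in the classification of symplectic 4-manifolds is attributed to W.~Wu at the end of \cite[Section 4]{S1}.
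\item We do not prove that the tori with $\lambda>\tau$ in Theorem \ref{exact} are always displaceable. Nor do we decide what happens for $\lambda>\tau$ in an arbitrary rational or ruled manifold.
\end{enumerate}
\end{remark}

Section 2 collects the results that we quote. Section 3 describes the local model and constructs the examples $X_{c}$. Section 4 computes the potential function to leading order and proves the statements above. The appendix contains the algebraic lemma which removes the rationality assumption.

\section{Preliminaries}

\subsection{Potential functions}
Let $\Lambda$ be the Novikov field of series $\sum a_{i}T^{\lambda_{i}}$ with $a_{i}\in\CC$ and real $\lambda_{i}\to+\infty$. It is algebraically closed \cite[Appendix A]{FOOO1}. Let $\Lambda_{0}$ and $\Lambda_{+}$ consist of the series with all $\lambda_{i}\geq0$ and all $\lambda_{i}>0$ respectively.

Let $L$ be a null-homologous Lagrangian torus, with a fixed spin structure, in a closed symplectic 4-manifold $X$. Every bulk class in $H^{2}(X;\Lambda_{0})$ then lifts to a class $\fb\in H^{2}(X,L;\Lambda_{0})$. We call a compatible almost complex structure \emph{regular} if all simple holomorphic spheres, and all simple holomorphic disks with boundary on $L$, are Fredholm regular. In that case nonconstant spheres have $c_{1}\geq1$ and nonconstant disks have Maslov index $\mu\geq2$, by the dimension formula and \cite{La}. So disks in a class $\beta$ with $\mu(\beta)=2$ and $\partial\beta\neq0$ cannot bubble, and their boundary evaluation map has a degree $n_{\beta}$. Up to terms independent of $b$, which we always omit, the potential function is
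\begin{equation}\label{po}
\PO_{\fb}(b)=\sum_{\mu(\beta)=2,\ \partial\beta\neq0}n_{\beta}\,e^{\fb(\beta)}e^{b(\partial\beta)}T^{\omega(\beta)},\qquad b\in H^{1}(L;\Lambda_{0}).
\end{equation}
In a basis $e_{1},e_{2}$ of $H^{1}(L;\ZZ)$ we write $b=x_{1}e_{1}+x_{2}e_{2}$ and $y_{i}=e^{x_{i}}$. The $y_{i}$ range over all units of $\Lambda_{0}$.

\begin{theorem}[Fukaya-Oh-Ohta-Ono]\label{fooo}
For a regular almost complex structure every $b\in H^{1}(L;\Lambda_{0})$ is a weak bounding cochain, and the following hold.
\begin{enumerate}
\item $L$ is Floer nontrivial if and only if some $\PO_{\fb}$ has a critical point. This property is independent of the almost complex structure and implies that $L$ is nondisplaceable.
\item If both partial derivatives of $\PO_{\fb}$ vanish modulo $T^{e}$ at some $b$, then the displacement energy of $L$ is at least $e$.
\end{enumerate}
\end{theorem}

See \cite[Theorem 2.3 and Appendix 1]{FOOO3} and the summary in \cite[Section 2]{S1}. The Floer differential sends $e_{i}$ to $\partial\PO_{\fb}/\partial x_{i}$ times the unit. This gives the ``only if'' in (1), and it reduces (2) to the bound of torsion exponents by displacement energy, \cite[Theorem J]{FOOO} and \cite{FOOO4}.

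\subsection{Curves in symplectic 4-manifolds}
An exceptional class is the class of an embedded symplectic sphere of square $-1$. We use the following facts about a closed symplectic 4-manifold $(X,\omega)$ with any tame almost complex structure $J$.

\begin{itemize}
\item[(F1)] (\cite{M1}, see also \cite{We}.) The set of classes $A$ of embedded symplectic spheres with $A^{2}\geq-1$ is invariant under deformation of $\omega$. Each such class is represented by a connected union of $J$-spheres, which can be made to pass through any given point if $A^{2}\geq0$. If a class with $A^{2}\geq0$ occurs then $X$ is rational or ruled. If moreover $X$ is not rational, then $A$ is the fiber class and is orthogonal to all spherical classes.
\item[(F2)] (\cite{T, LL}, see the proof of \cite[Lemma 2.1]{Z}.) If $X$ is neither rational nor ruled, a positive multiple of $-c_{1}$ is Poincar\'e dual to a possibly empty $J$-curve.
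\item[(F3)] (\cite{M2, LL}.) If $X$ is rational or ruled, large multiples of an integral class of positive square and positive area are represented by $J$-curves. So every $B$ with $B^{2}\geq0$ and $\omega(B)>0$ lies in the closed convex cone $\overline{NE}_{J}\subset H_{2}(X;\RR)$ generated by $J$-curves.
\item[(F4)] (The cone theorem, \cite[Theorem 1.1]{Z}.) Every element of $\overline{NE}_{J}$ has the form $B_{0}+\sum a_{i}A_{i}$, where $B_{0}\in\overline{NE}_{J}$, $c_{1}(B_{0})\leq0$, $a_{i}\geq0$, and the $A_{i}$ are classes of embedded $J$-spheres with $A_{i}^{2}\in\{-1,0,1\}$.
\end{itemize}

\section{Examples: displaceable tori}

\subsection{The smoothing and the resolution}
Fix real numbers $w_{0}<\dots<w_{n}$ and take
$$
M_{n}=\{xy=(w-w_{0})\cdots(w-w_{n})\}\subset\CC^{3}
$$
with the restriction of the standard form. The function $h=\pi(\abs{x}^{2}-\abs{y}^{2})$ generates a circle action with orbit map $(h,w):M_{n}\to\RR\times\CC$. The sphere $S_{i}$ is the preimage of $\{0\}\times[w_{i-1},w_{i}]$.

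Slice the ellipsoids of revolution with foci $(0,w_{0})$ and $(0,w_{n})$ by the planes on which $h$ is constant. The preimages of the slices form a Lagrangian torus fibration of $M_{n}\setminus S$, with elliptic singular fibers where the slice is a point. Let $s$ be the reduced area enclosed by a slice and put
$$
\ell_{1}=s+N\max(h,0),\qquad \ell_{2}=\ell_{1}-Nh.
$$
These functions are smooth, because near $h=0$ the first one is the period of the standard primitive along the loop on which $\arg y$ is constant. Thus $(h,\ell_{1})$ is a toric moment map, proper onto its image $\{\ell_{1},\ell_{2}\geq0\}\setminus\{0\}$. The classification of toric manifolds \cite{KL} gives \eqref{cone}. This is the usual almost toric picture \cite{E}, with the $N$ nodes slid into the vertex. We denote by $J_{0}$ the complex structure on $M_{n}\setminus S$ which comes from $\CC^{2}$.

Given $M_{n}(a)\subset X$, collapse $S$ to obtain a symplectic orbifold $X_{0}$. Let $\tilde X\to X_{0}$ be the minimal resolution, with its chain of $(-2)$-curves $D=D_{1}\cup\dots\cup D_{n}$. Fix $r<a$ and a compatible almost complex structure on $X_{0}$ which equals $J_{0}$ on $\{\ell_{1}+\ell_{2}\leq r\}$. It lifts to a structure $\tilde J$ on $\tilde X$, compatible with a symplectic form $\tilde\omega$ which is toric over this set and equals $\omega$ elsewhere.

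It is well known that there is a diffeomorphism $\tilde X\to X$, equal to the identity outside $M_{n}(r)$, which takes $\tilde\omega$ to a form deformation equivalent to $\omega$. See \cite{OO}, \cite[Section 4]{DLW} or \cite[Proposition 3.5]{S1}. In the base diagram, one trades the $N$ corners of the resolution for nodes and moves their parallel eigenlines together.

We use this diffeomorphism to identify the homology groups. Then the $D_{i}$ span the same subspace as the $S_{i}$, and $\omega(D_{i})=c_{1}(D_{i})=0$. For any other irreducible $\tilde J$-curve $C$, the number $\omega(C)$ is the area of its image in $X_{0}$ and is positive. The preimage of that image in $\CC^{2}$ has multiplicity at least $\sum_{i}C\cdot D_{i}$ at the origin, since a generic combination of $z_{1}^{N}$ and $z_{2}^{N}$ vanishes along every $D_{i}$. So Lelong's inequality gives
\begin{equation}\label{lelong}
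\omega(C)\geq\frac{r}{N}\sum_{i}C\cdot D_{i}.
\end{equation}

\subsection{Folding a product torus}
Consider in $\CC^{2}$ the ellipsoid and the tori
$$
\mathcal{E}=\{N\pi\abs{\zeta}^{2}+\pi\abs{u}^{2}\leq Nc\},\qquad K_{\lambda}=\{\pi\abs{\zeta}^{2}=c,\ \pi\abs{u}^{2}=\lambda\}.
$$

\begin{lemma}\label{fold}
Given $\lambda_{0}>c$, there is a ball $\mathcal{B}\supset\mathcal{E}$ such that every $K_{\lambda}$ with $c<\lambda<\lambda_{0}$ is displaced by a Hamiltonian isotopy with compact support in $\mathcal{B}\setminus\mathcal{E}$.
\end{lemma}

\begin{proof}
Write $\zeta=q_{1}+ip_{1}$ and $u=q+ip$, and choose $c<d_{1}<d_{2}<\lambda$.

\emph{Step 1: a change of coordinates.} Choose a smooth closed disk $\Delta\subset\{p\leq0\}$ of area $\lambda$ whose boundary contains $[-1,4]\times\{0\}$ and whose interior contains $[1,2]\times[-d_{2},0)$. Apply an area-preserving diffeomorphism of the $u$-plane which takes $\{\pi\abs{u}^{2}\leq\lambda\}$ to $\Delta$ and the origin to a point with $q<0$.

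The image of $\mathcal{E}$ is a compact subset of $\{\pi\abs{\zeta}^{2}\leq c\}$, and $q<0$ on it wherever $\pi\abs{\zeta}^{2}$ is close to $c$. Let $\varphi\geq0$ be a function of $\pi\abs{\zeta}^{2}$ which vanishes near $[c,\infty)$. The time-one map of $-\varphi p$ fixes the torus and decreases $q$ by $\varphi$. For suitable $\varphi$ it therefore moves the ellipsoid into $\{q<0\}$.

Finally apply an area-preserving diffeomorphism of the $\zeta$-plane which takes the circle of area $c$ to a curve $\Gamma\subset(0,1)\times(0,d_{1})$. Now the torus is $K=\Gamma\times\partial\Delta$, and the ellipsoid is a compact subset of $\{q<0\}\setminus K$.

\emph{Step 2: the fold.} Let $\chi(q)$ be supported in $(0,3)$, nondecreasing on $[0,1]$, equal to $1$ on $[1,2]$ and nonincreasing on $[2,3]$. Since $d_{1}<d_{2}$, there is a smooth function $\gamma(q)$ supported in $(0,2)$ such that
$$
\gamma=d_{1}\chi'\ \text{ on }[0,1],\qquad -d_{2}\leq\gamma\leq0\ \text{ on }[1,2],\qquad \int\gamma=0.
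$$
The Hamiltonian $H=\chi(q)p_{1}-\int_{0}^{q}\gamma$ vanishes unless $q$ lies in a compact subset of $(0,3)$. Its flow at time $\sigma\in[0,1]$ is
$$
(q_{1},p_{1},q,p)\mapsto\bigl(q_{1}+\sigma\chi(q),\ p_{1},\ q,\ p+\sigma(\gamma(q)-\chi'(q)p_{1})\bigr).
$$
Apply this flow only to the piece $\Gamma\times([0,3]\times\{0\})$ of $K$, and keep the rest of $K$ fixed. As $0<p_{1}<d_{1}$ on $\Gamma$, the moving piece stays in $\{p\geq0\}$ over $[0,1]\cup[2,3]$, and in $\{-d_{2}\leq p\leq0\}$ over $[1,2]$. So it never meets the rest of $K$ or the ellipsoid.

We obtain an isotopy of embedded Lagrangian tori. It is exact, with primitive $H$ on the moving piece and $0$ elsewhere. Hence it extends to a Hamiltonian isotopy supported near its trace. Call the final torus $K'$.

\emph{Step 3: a small push.} Let $V=\operatorname{int}\Delta\cup\bigl((1,2)\times[0,\infty)\bigr)$. A point of $K'$ with $u\in V$ belongs to the part of the moving piece where $\chi=1$, so it has $q_{1}>1$. Push $\partial\Delta$ slightly inwards, except over a subinterval of $(1,2)\times\{0\}$ where we push it outwards to restore the enclosed area. The new curve lies in $V$. Its product $K''$ with $\Gamma$ is Hamiltonian isotopic to $K$ in a small neighborhood of $K$, and $q_{1}<1$ on $K''$. Thus $K'\cap K''=\emptyset$, and $K$ is displaceable in the complement of the ellipsoid.

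The disk $\Delta$, the supports of the two planar diffeomorphisms and the function $\varphi$ can all be bounded in terms of $N,c,\lambda_{0}$. So one ball $\mathcal{B}$ serves for all $\lambda$.
\end{proof}

\subsection{The manifolds $X_{c}$}

\begin{proposition}\label{examples}
Let $a/\kappa_{n}\leq c<a/2$. There is a closed $X_{c}\supset M_{n}(a)$ with $\tau=c$ in which $L_{n,\lambda}$ is displaceable for all $c<\lambda<a/2$. For $n\geq2$ it is neither rational nor ruled.
\end{proposition}

\begin{proof}
For $n=1$ let $X_{c}$ be the symplectic cut of $M_{1}$ at $\ell_{1}+\ell_{2}=4c$. It contains $M_{1}(a)$, and it is $S^{2}\times S^{2}$ with factors of area $2c$, see \cite{FOOO3, OU}. So $[\omega]=c\cdot c_{1}$ and $\tau=c$. The circle acts freely on $h^{-1}(0)\setminus S$, and the reduced space is an open disk of area $2c$. The torus $L_{1,\lambda}$ is the preimage of a circle enclosing area $2c-\lambda<c$. This circle is displaceable in the disk, and the isotopy lifts.

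For $n\geq2$ let $Y$ be the symplectic cut $\{h\leq c\}$ of $M_{n}$. It contains $M_{n}(a)$, on which $\abs{h}<a/N\leq c$. In the integral affine coordinates $\rho=c-h$ and $\ell_{1}$, the polygon of the corresponding orbifold is
$$
\rho\geq0,\qquad\ell_{1}\geq0,\qquad\ell_{2}=N\rho+\ell_{1}-Nc\geq0.
$$
So the complement in $Y$ of the compact set $S\cup\{\ell_{2}=0\}$ is symplectomorphic to $\CC^{2}\setminus\mathcal{E}$, with $\rho=\pi\abs{\zeta}^{2}$ and $\ell_{1}=\pi\abs{u}^{2}$. The torus $L_{n,\lambda}$ corresponds to $K_{\lambda}$. Embed the ball $\mathcal{B}$ of Lemma \ref{fold}, for $\lambda_{0}=a/2$, in a large symplectic 4-torus, after enlarging it to contain the image of $M_{n}(a)\cap\{\ell_{2}>0\}$. Replace $\mathcal{B}$ by the corresponding part of $Y$. The result is $X_{c}$, and Lemma \ref{fold} displaces the tori.

The resolution adds edges with normals $(j,1)$, $1\leq j\leq n$. So $\tilde X_{c}$ is the 4-torus blown up $N$ times, and its spherical classes form a negative definite lattice of rank $N$. Let $E_{c}$ be the sphere over the edge $\ell_{2}=0$. It is exceptional, it meets $D$, and $\omega(E_{c})=c$. The other $n$ exceptional classes differ from $E_{c}$ by sums of the $D_{i}$. Hence $\tau=c$.
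\end{proof}

\section{Potential functions near a chain of Lagrangian spheres}
In this section $L=L_{n,\lambda}$. It bounds the solid torus $\{\ell_{1}\leq\lambda,\ \ell_{2}=\lambda\}$, so subsection 2.1 applies to it.

\subsection{Local computation}
In the model of subsection 3.1 we have $L=\{\abs{x}=\abs{y},\ w\in\partial\Omega\}$, where $\Omega\subset\CC$ is a filled ellipse around the $w_{i}$. Let $e_{1},e_{2}\in H^{1}(L;\ZZ)$ be the degrees of $w:L\to\partial\Omega$ and of $x/\abs{x}$. The holomorphic volume form $dx\wedge dw/x$ shows that $\mu(\beta)=2e_{1}(\partial\beta)$. The orbits of the circle action on $L$ have period $h=0$ for the standard primitive, and $\Omega$ has reduced area $\lambda$. Therefore
\begin{equation}\label{mono}
\omega(\beta)=\lambda\,e_{1}(\partial\beta)=\tfrac{\lambda}{2}\mu(\beta),\qquad\beta\in H_{2}(M_{n},L).
\end{equation}

We use the bulk deformation
$$
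\fb=v\,PD(Z),\qquad Z=\sum_{i=1}^{n}i(N-i)S_{i},\qquad t=e^{v}.
$$
The following count is known \cite{LM, S1}. We recall the proof in order to keep track of $t$.

\begin{lemma}\label{local}
Let $J$ be a regular compatible almost complex structure on $M_{n}$ which equals $J_{0}$ outside a compact set. For suitable orientations of the $S_{i}$, the sum \eqref{po} in $M_{n}$ equals $T^{\lambda}y_{1}f(y_{2},t)$, where
$$
f(z,t)=\sum_{I\subset\{0,\dots,n\}}\epsilon_{I}\,t^{m_{I}}z^{\abs{I}},\qquad m_{I}=\sum_{i\in I}(n-2i),\qquad\epsilon_{I}=\pm1.
$$
\end{lemma}

\begin{proof}
By \eqref{mono}, disks of Maslov index 2 have the least positive area, and the maximum principle keeps them in a compact set. So $n_{\beta}$ is independent of $J$. We may compute it with a structure which agrees with the one induced from $\CC^{3}$ inside a ball so large that no disk of area $\lambda$ can leave it.

On a disk of index 2, the function $w$ is a biholomorphism onto $\Omega$. Thus the disk is given by holomorphic functions $x,y$ on $\Omega$ with $xy=\prod(w-w_{i})$ and $\abs{x}=\abs{y}$ on $\partial\Omega$. The zeros of $x$ are simple and form a set $\{w_{i}\}_{i\in I}$. Each $I$ occurs, and it determines $x$ up to a constant of modulus one. These disks are embedded, hence regular by \cite{HLS}, and for each $I$ their boundaries sweep out $L$ exactly once. So each family contributes $\pm1$, and its class $\beta_{I}$ has $e_{1}(\partial\beta_{I})=1$ and $e_{2}(\partial\beta_{I})=\abs{I}$.

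Such a disk meets $S_{i}$ at the zeros of $h$ over $[w_{i-1},w_{i}]$. On the disk, $h$ is negative over $w_{i}$ if $i\in I$ and positive otherwise. Hence we can orient $S_{i}$ so that $\beta_{I}\cdot S_{i}=\mathbf{1}_{I}(i-1)-\mathbf{1}_{I}(i)$. This gives $\beta_{I}\cdot Z=m_{I}$.
\end{proof}

We do not need to know the signs $\epsilon_{I}$.

\begin{lemma}\label{double}
The set of solutions of $f=\partial_{z}f=0$ in $(\CC^{*})^{2}$ is finite and nonempty.
\end{lemma}

\begin{proof}
As a polynomial in $z$, $f$ has leading and constant coefficients $\pm1$. So its roots $\alpha_{0},\dots,\alpha_{n}$ have product $\pm1$. The coefficient of $z^{j}$ has highest term $\pm t^{j(N-j)}$ and lowest term $\pm t^{-j(N-j)}$. Since $j(N-j)$ is strictly concave, the Newton polygon shows that the roots have the distinct orders of magnitude $\abs{t}^{n},\abs{t}^{n-2},\dots,\abs{t}^{-n}$, both as $t\to0$ and as $t\to\infty$. Hence the modulus of the discriminant, which equals
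$$
\prod_{i<j}\frac{\abs{\alpha_{i}-\alpha_{j}}^{2}}{\abs{\alpha_{i}\alpha_{j}}},
$$
tends to infinity at both ends. The discriminant is therefore a Laurent polynomial in $t$ with at least two terms, and its zero set in $\CC^{*}$ is finite and nonempty.
\end{proof}

\subsection{Disks which leave the Milnor fiber}
Fix $r$ with $2\lambda<r<a$ and let $\Sigma=\partial M_{n}(r)$. The radial primitive of $\omega$ makes this lens space a contact hypersurface. Its Reeb flow $z\mapsto e^{2\pi i\sigma/r}z$ is Morse-Bott, and all actions of closed orbits are multiples of $r/N$. The structure $J_{0}$ is cylindrical.

Let $J$ be a compatible almost complex structure on $X$ which equals $J_{0}$ on a fixed thin collar of $\Sigma$. Inserting a neck of length $k\in\mathbb{N}$ along $\Sigma$ gives compatible structures $J_{k}$ on $X$. The two completed pieces are $(M_{n},J^{-})$ and $(X\setminus S,J^{+})$, where $J^{-}=J_{0}$ outside $M_{n}(r)$ and $J^{+}=J_{0}$ inside it. As in subsection 3.1, $J^{+}$ defines $\tilde J$ on $\tilde X$.

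We call $J$ \emph{admissible} if $J^{-}$ and all the $J_{k}$ are regular, and all simple $\tilde J$-spheres other than the $D_{i}$ are Fredholm regular. Each curve in question has injective points where $J$ may be perturbed: near $L$ for disks, and outside $M_{n}(a)$ for spheres. So admissible structures form a residual set. For admissible $J$, a simple $\tilde J$-sphere other than the $D_{i}$ has $c_{1}\geq1$. By adjunction, it is either an embedded exceptional sphere or has nonnegative square.

A $J_{k}$-disk with boundary on $L$ is \emph{local} if it stays in the union of $M_{n}(r)$ and the neck. By the maximum principle the local disks are exactly the $J^{-}$-disks.

\begin{lemma}\label{limit}
Let $u_{k}$ be nonlocal $J_{k}$-disks of bounded area, for a sequence $k\to\infty$. A subsequence has a fixed class $\beta$ and converges to a building. The top level of this building compactifies to a nonzero sum $C$ of simple $\tilde J$-spheres other than the $D_{i}$, and $C\cup D$ is connected. Moreover
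\begin{enumerate}
\item $\omega(\beta)-\frac{\lambda}{2}\mu(\beta)=\omega(C)-\lambda c_{1}(C)$;
\item $C\cdot E\geq0$ for every $\tilde J$-sphere $E$ disjoint from $D$;
\item if $r=\kappa_{n}\lambda$ then $\omega(\beta)>\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convergence is the compactness theorem of \cite{BEHWZ, CM1}. The building is connected, has boundary on $L$ and reaches $X\setminus M_{n}(r)$. So its top and bottom levels both contain nonconstant components. Those in the top level are spheres, possibly with punctures. Near a puncture such a component is a holomorphic map to $\CC^{2}/\ZZ_{N}$ tending to the origin, so it extends over the puncture and lifts to $\tilde X$. This defines $C$.

Compactify the ends and project the intermediate levels to $\Sigma$. Then $\beta$ is represented by $v^{+}+v^{-}$, where $v^{+}$ is the top level, viewed as a chain in $X\setminus M_{n}(r)$, and $v^{-}$ is a chain in the closure of $M_{n}(r)$. The two chains are glued along Reeb orbits.

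(1) Cap off these orbits by a rational chain in $\Sigma$. We get $\beta=A+\beta_{0}$ with $A\in H_{2}(X\setminus M_{n}(r);\QQ)$ and $\beta_{0}\in H_{2}(M_{n},L;\QQ)$. The class $C-A$ is a rational combination of the $D_{i}$, on which $\omega$ and $c_{1}$ vanish. Now apply \eqref{mono} to $\beta_{0}$.

(2) The sphere $E$ is a compact curve in $X\setminus S$. So for large $k$ it is a $J_{k}$-sphere disjoint from $L$. Positivity of intersections gives $C\cdot E=A\cdot E=u_{k}\cdot E\geq0$.

(3) Both $v^{+}$ and $v^{-}$ have positive area, since each includes a nonconstant component which is not contained in a cylindrical end. By Stokes' theorem, the area of $v^{-}$ is a sum of Reeb actions plus a period of a primitive of $\omega$ on $L$. The actions lie in $(\kappa_{n}\lambda/N)\ZZ\subset\lambda\ZZ$, and the period lies in $\lambda\ZZ$ by \eqref{mono}. Hence $\omega(v^{-})\geq\lambda$ and $\omega(\beta)>\lambda$.
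\end{proof}

The integrality argument in (3) is in the spirit of \cite{CM2}. It explains the constant: $\kappa_{n}$ is the least multiple of $N$ which exceeds $2$.

\subsection{Spheres in the resolution}
We now estimate the right-hand side of Lemma \ref{limit}(1). A sum $B$ of irreducible $\tilde J$-curves is \emph{nef} if it has nonnegative intersection with each of its components, and hence with every $\tilde J$-curve.

\begin{lemma}\label{nef}
If $B$ is nef and $c_{1}(B)>0$, then $X$ is rational or ruled and $\omega(B)\geq\tau c_{1}(B)$.
\end{lemma}

\begin{proof}
The first claim follows from (F2) applied to $\tilde J$. Some component of $B$ is not in $D$, and by (F1) every exceptional class is represented by a $\tilde J$-curve. So
\begin{equation}\label{star}
B^{2}\geq0,\quad\omega(B)>0,\quad c_{1}(B)>0,\quad B\cdot E\geq0\ \text{ for all exceptional classes }E.
\end{equation}
We show by induction on $b_{2}$ that, for any class $B$ satisfying \eqref{star} in a rational or ruled manifold, there is an embedded symplectic sphere $A$ with
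$$
A^{2}\geq0,\qquad\omega(A)/c_{1}(A)\leq\nu:=\omega(B)/c_{1}(B).
$$

Choose any $\omega$-tame structure and write $B=B_{0}+\sum a_{i}A_{i}$ by (F3) and (F4). Not all $a_{i}$ vanish, since $c_{1}(B)>0$. The class $\omega-\nu c_{1}$ is zero on $B$ and nonnegative on $B_{0}$. Hence $\omega(A_{i})\leq\nu c_{1}(A_{i})$ for some $i$. If $A_{i}^{2}\geq0$ we are done.

Otherwise $E=A_{i}$ is exceptional and $\omega(E)\leq\nu$. Blow it down to get a rational or ruled manifold $X'$ with $H_{2}(X')=E^{\perp}$. A class of embedded symplectic spheres of square at least $-1$ in $X'$ is also such a class in $X$. This follows from (F1), because the blow-up can be deformed to a small one away from a given sphere. Let $m=B\cdot E\geq0$. Then $B'=B+mE$ satisfies \eqref{star} in $X'$, and
$$
\omega(B')=\omega(B)+m\,\omega(E)\leq\nu(c_{1}(B)+m)=\nu c_{1}(B').
$$
The induction hypothesis for $B'$ provides $A$.
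\end{proof}

The curve $C$ of Lemma \ref{limit} need not be nef. We deal with its small exceptional components as in a Zariski decomposition.

\begin{lemma}\label{zariski}
Let $J$ be admissible and let $C$ be as in Lemma \ref{limit}. If $\lambda<\tau$ then $\omega(C)>\lambda c_{1}(C)$.
\end{lemma}

\begin{proof}
Choose $\lambda<\nu<\tau$ and put $\xi=[\omega]-\nu c_{1}$. Since $c_{1}(C)\geq1$, it suffices to show that $\xi(C)\geq0$. By Lemma \ref{nef}, $\xi$ is nonnegative on nef curves. Write
$$
C=\sum_{i}m_{i}C_{i}+\sum_{j}n_{j}E_{j}
$$
with distinct components, where $\xi(C_{i})\geq0$ and $\xi(E_{j})<0$.

Each $E_{j}$ fails to be nef, so it is exceptional and $\omega(E_{j})<\nu<\tau$. By \eqref{tau} it is orthogonal to the $D_{i}$, and hence disjoint from $D$. The $E_{j}$ are also pairwise disjoint, because the sum of two intersecting exceptional spheres is nef. Lemma \ref{limit}(2) now gives $n_{j}\leq\sum_{i}m_{i}\,C_{i}\cdot E_{j}$. Therefore
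$$
\xi(C)\geq\sum_{i}m_{i}\,\xi(C_{i}'),\qquad C_{i}'=C_{i}+\sum_{j}(C_{i}\cdot E_{j})E_{j}.
$$
If $C_{i}$ meets no $E_{j}$ then $\xi(C_{i}')=\xi(C_{i})\geq0$. Otherwise $C_{i}'\cdot E_{j}=0$ for all $j$ and $C_{i}'\cdot C_{i}\geq C_{i}^{2}+1\geq0$. So $C_{i}'$ is nef and again $\xi(C_{i}')\geq0$.
\end{proof}

\subsection{Global computation}

\begin{proposition}\label{leading}
Suppose that $\lambda<\max\{a/\kappa_{n},\tau\}$. For a suitable regular almost complex structure on $X$ there is $\delta>0$ such that
$$
\PO_{\fb}=T^{\lambda}\bigl(y_{1}f(y_{2},t)+T^{\delta}Q(y_{1},y_{2},t)\bigr),
$$
where $Q$ is a Laurent series whose coefficients lie in $\Lambda_{0}$ and tend to zero.
\end{proposition}

\begin{proof}
If $\lambda<a/\kappa_{n}$ take $r=\kappa_{n}\lambda$. Otherwise $\lambda<\tau$, and we take any $r\in(2\lambda,a)$. Let $J$ be admissible. We claim that for large $k$ every $J_{k}$-disk of Maslov index 2 and area at most $\lambda$ is local.

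If not, Lemma \ref{limit} produces a class $\beta$ with $\mu(\beta)=2$ and $\omega(\beta)\leq\lambda$. In the first case this contradicts part (3) of that lemma. In the second case part (1) gives $\omega(C)\leq\lambda c_{1}(C)$, which contradicts Lemma \ref{zariski}.

Fix such a $k$. The local disks contribute $T^{\lambda}y_{1}f(y_{2},t)$ by Lemma \ref{local}. By Gromov compactness only finitely many classes contribute below any given area. This gives $\delta$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that the inequality is strict. At $y_{1}=1$, $y_{2}=z$ the critical point equations are
$$
f(z,t)+T^{\delta}\partial_{y_{1}}Q(1,z,t)=0,\qquad\partial_{z}f(z,t)+T^{\delta}\partial_{y_{2}}Q(1,z,t)=0.
$$
By Lemmas \ref{double} and \ref{alg} they have a solution in which $z$ and $t$ are units of $\Lambda_{0}$. Choose $v\in\Lambda_{0}$ with $e^{v}=t$. Then Theorem \ref{fooo} shows that $L$ is Floer nontrivial and nondisplaceable. The case of equality follows, because a diffeomorphism which displaces $L_{n,\lambda}$ also displaces $L_{n,\lambda'}$ for all $\lambda'$ near $\lambda$.
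\end{proof}

Theorem \ref{sharp} follows from Theorem \ref{main} and Proposition \ref{examples}.

\begin{proof}[Proof of Corollary \ref{whole}]
In case (1) we have $\tau=+\infty$ by (F1). In case (2) we show that $\tau\geq r/2$ for every $r<a$. Let $A$ be a class as in \eqref{tau}. Represent it by a connected $\tilde J$-curve $A'+mD_{1}$, where $A'\neq0$ does not contain $D_{1}$.

If $A$ is exceptional then $A'$ meets $D_{1}$, by connectedness when $m>0$ and because $A\cdot D_{1}\neq0$ when $m=0$. Otherwise $A$ is the fiber class, so $c_{1}(A)=2$ and $A\cdot D_{1}=0$. Choosing the curve through a point of $D_{1}$ forces $m\geq1$, and then $A'\cdot D_{1}=2m\geq2$. In both cases $A'\cdot D_{1}\geq c_{1}(A)$, and \eqref{lelong} gives $\omega(A)\geq\frac{r}{2}c_{1}(A)$.
\end{proof}

\subsection{Beyond the threshold}
For Theorem \ref{exact} we show that, up to any given energy, the potential function of $L$ in $X$ agrees with the one in the example $X_{c}$.

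\begin{proof}[Proof of Theorem \ref{exact}]
By Theorem \ref{main} we only need to treat $c:=\tau<\lambda$. Take any $r\in(2\lambda,a)$ and an admissible $J$.

\emph{Step 1: the spheres which meet $D$.} By Lemma \ref{nef} there is no nef curve with $c_{1}>0$. So the simple $\tilde J$-spheres other than the $D_{i}$ are exceptional and pairwise disjoint. For two such spheres $E\neq E'$, each configuration on the left below is impossible, because the curve on the right would be nef.
$$
\begin{array}{ll}
E\cdot D_{i}\geq2: & E+D_{i};\\
E\text{ meets }D_{i}\text{ and }D_{j},\ i<j: & E+D_{i}+\dots+D_{j};\\
E\text{ meets }D_{i},\ 1<i<n: & 2E+D_{i-1}+2D_{i}+D_{i+1};\\
E\text{ meets }D_{i}\text{ and }E'\text{ meets }D_{j},\ i\leq j:\quad & E+E'+D_{i}+\dots+D_{j}.
\end{array}
$$
Thus at most one sphere $E$ meets $D$. It does so once, transversely, in $D_{1}$ or $D_{n}$.

Since $\tau$ is finite, there are exceptional classes not orthogonal to the chain. A connected $\tilde J$-curve in such a class has $c_{1}=1$, so it consists of one sphere meeting $D$ and some of the $D_{i}$. Hence $E$ exists and $\omega(E)=c$. By \eqref{lelong} we have $c\geq r/N$ for every choice of $r$, so $a/N\leq c<a/2$. In particular $n\geq2$, and the manifold $X_{c}$ of Proposition \ref{examples} is defined.

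\emph{Step 2: a common neighborhood.} Near one end of $D$ the resolution has coordinates $(z_{1}^{N},z_{2}/z_{1}^{n})$, and the other end is symmetric. So near the singular point, $E$ is the image of a holomorphic graph $z_{2}=z_{1}^{n}\phi(z_{1}^{N})$, up to exchanging $z_{1}$ and $z_{2}$. As $n\geq2$, this graph is tangent to a coordinate axis.

We straighten $E$ by the rescaling of \cite{MP}. Choose $2\lambda<r_{1}<r_{2}<r$. Take a radial diffeomorphism of $X_{0}$, supported in $\{\ell_{1}+\ell_{2}<r\}$, which dilates a very small ball linearly onto $\{\ell_{1}+\ell_{2}\leq r_{2}\}$. It carries $J^{+}$ to an $\omega$-compatible structure. So the image of $E$ is symplectic, and in $\{\ell_{1}+\ell_{2}\leq r_{2}\}$ it is $C^{1}$-close to the axis. Cutting off the graph gives an embedded symplectic orbifold sphere $E_{*}$ in the same class, which coincides with the axis in a neighborhood of $\{\ell_{1}+\ell_{2}\leq r_{1}\}$. After the symmetry $x\leftrightarrow y$ of $M_{n}$, we may assume that this axis is $\{\ell_{2}=0\}$.

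The sphere $E_{c}$ of Proposition \ref{examples} also contains this part of the axis. It has the same area as $E_{*}$, and both lift to spheres of square $-1$. By the symplectic neighborhood theorem, the identity of $\overline{M_{n}(r_{1})}$ extends to a symplectic embedding into $X_{c}$ of a regular neighborhood $U\subset X$ of $\overline{M_{n}(r_{1})}\cup E_{*}$.

\emph{Step 3: comparison.} From now on we stretch along $\partial M_{n}(r_{1})$. Choose compatible structures on $X$ and $X_{c}$, standard near this hypersurface, which agree on $U$ and make $E_{*}$ holomorphic in the top level. Perturb them slightly to admissible structures which still agree on $U$. By automatic transversality \cite{HLS} the lift of $E_{*}$ persists over $U$. By Step 1, in both manifolds it is the only sphere outside $D$ which is connected to $D$ through spheres.

Let $e$ be larger than the displacement energy of $L$ in $X_{c}$, which is finite because $\lambda>c$. For large $k$, in both manifolds, all $J_{k}$-disks of area at most $e$ lie in $U$. Otherwise the curve $C$ of Lemma \ref{limit} would contain a point outside $U$.

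The intersection form of $U$ is negative definite, so $H_{2}(U,L;\QQ)$ injects into $H_{2}(X_{c},L;\QQ)$. Hence any bulk class $\fb$ on $X$ agrees on $U$ with a bulk class $\fb'$ on $X_{c}$. The two potential functions $\PO_{\fb}$ and $\PO_{\fb'}$ then agree modulo $T^{e}$. A critical point of $\PO_{\fb}$ would contradict Theorem \ref{fooo}(2) in $X_{c}$. So there is none, and by Theorem \ref{fooo}(1) $L$ is not Floer nontrivial in $X$.
\end{proof}

\section{Appendix: lifting isolated zeros}
The following lemma is a version of \cite[Lemma 5.1]{S1}, which goes back to \cite[Theorem 10.4]{FOOO1}. Here the exponents of $T$ need not lie in a finitely generated semigroup.

\begin{lemma}\label{alg}
Let $f,g\in\CC[z^{\pm1},t^{\pm1}]$ have an isolated common zero $(z_{0},t_{0})\in(\CC^{*})^{2}$, with $f(\cdot,t_{0})\not\equiv0$. Let $\delta>0$, and let $F_{1},G_{1}$ be Laurent series in $z,t$ whose coefficients lie in $\Lambda_{0}$ and tend to zero. Then $F=f+T^{\delta}F_{1}$ and $G=g+T^{\delta}G_{1}$ have a common zero in $(z_{0}+\Lambda_{+})\times(t_{0}+\Lambda_{+})$.
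\end{lemma}

\begin{proof}
Expand $F$ and $G$ in $\xi=z-z_{0}$ and $\eta=t-t_{0}$. We obtain elements of $\Lambda_{0}[[\xi,\eta]]$, which converge to the values of $F$ and $G$ on $\Lambda_{+}^{2}$.

We use Weierstrass preparation in the following form. Let $R$ be a ring which is complete and separated for the $I$-adic topology, and let $F\in R[[\xi]]$ be congruent modulo $I$ to $\xi^{m}$ times a unit. Then $F$ is a unit times a monic polynomial $P\equiv\xi^{m}$ modulo $I$, and $R[[\xi]]/(F)$ is free over $R$ with basis $1,\dots,\xi^{m-1}$.

This applies to our $F$ with $R=\Lambda_{0}[[\eta]]$ and $I=(T^{\delta},\eta)$. Let $\rho\in R$ be the determinant of multiplication by $G$ on $R[[\xi]]/(F)$. Modulo $T^{\delta}$ it equals the series $\rho_{0}\in\CC[[\eta]]$ formed in the same way from $f$ and $g$. The order of vanishing of $\rho_{0}$ is
$$
d=\dim_{\CC}\CC[[\xi,\eta]]/(f,g),
$$
which is finite and positive by hypothesis.

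Apply preparation again, now to $\rho$ over $\Lambda_{0}$ with the ideal $(T^{\delta})$. We find that $\rho$ is a unit times a monic polynomial congruent to $\eta^{d}$. Since $\Lambda$ is algebraically closed, $\rho$ has a zero $\eta_{1}\in\Lambda_{+}$. The roots $\xi_{1},\dots,\xi_{m}$ of $P(\xi,\eta_{1})$ also lie in $\Lambda_{+}$, and
$$
0=\rho(\eta_{1})=\prod_{i}G(\xi_{i},\eta_{1}).
$$
So some $(\xi_{i},\eta_{1})$ is a common zero of $F$ and $G$.
\end{proof}

\end{document}
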